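\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\arxiv}[1]{\texttt{arXiv:#1}}
\newcommand{\moniker}[1]{{\em (#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cc{\mathbf{c}}
\def\mm{\mathbf{m}}
\def\qq{\mathbf{q}}
\def\uu{\mathbf{u}}
\def\xx{\mathbf{x}}
\def\NN{\mathbf{N}}
\def\zero{\mathbf{0}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\begin{document}

\title{Abelian Networks and a Translation Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bond and Levine proved that the halting status, final states and run times of an abelian network are the same for every order of processing. We derive their theorem, in full generality, from one identity: each legal move translates the solution set of a certain inequality by a unit vector. The network stops when this set reaches the origin. The proof uses no monotonicity lemma, illegal moves, minimal counterexample or comparison of two executions. The least action principle and its application to integer programming are immediate consequences.
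\end{abstract}

\maketitle

\section{Introduction}

Sandpiles, rotor walks and bootstrap percolation all leave open the question of which site acts next, and in all three the answer has no bearing on the outcome. Building on Dhar's abelian distributed processors \cite{Dha99}, Bond and Levine explained this by a single theorem about \emph{abelian networks} \cite[Theorem~4.6]{BL16}. The usual way to prove a theorem of this kind is to take two executions and compare them. Here we follow just one, and keep track of a set of nonnegative vectors attached to the current configuration. Processing a letter slides this set rigidly, and the execution ends when the set contains the origin. At most one translate of a set can both lie in the nonnegative orthant and contain the origin, so the total displacement is fixed in advance.

We state the definitions in \S\ref{s.definition} and illustrate them in \S\ref{s.example}. The whole proof consists of Lemma~\ref{l.translation} and Theorem~\ref{t.main}. The rest of \S\ref{s.translation} reads off the other principal results of \cite{BL16}, and \S\ref{s.remarks} compares the argument with earlier ones. No outside result is assumed.

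\section{Abelian networks and their feasible sets}
\label{s.definition}

The model is that of \cite{BL16}. Let $G=(V,E)$ be a directed graph, with loops and multiple edges allowed. Each vertex $v$ carries an automaton, its \emph{processor}, with input alphabet $A_v$ and state space $Q_v$. On reading a letter $a \in A_v$ in state $q \in Q_v$, the processor moves to a state $T_v(a,q)$, and along each edge $e$ from $v$ to a vertex $v'$ it sends a finite word $T_e(a,q)$ in the alphabet $A_{v'}$. The alphabets are disjoint, and we put $A = \bigsqcup_v A_v$ and $Q = \prod_v Q_v$. Any of these sets may be infinite. As is implicit in \cite{BL16}, reading one letter produces only finitely many copies of any given letter.

\begin{definition} \label{d.abelian}
(Abelian Network)
The network is \emph{abelian} if, for each processor and each starting state, permuting the word it reads changes neither the state it ends in nor the number of copies of each letter it sends along each edge.
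\end{definition}

We fix an abelian network from now on. A \emph{batch} is a finitely supported vector $\uu \in \N^A$, regarded as a multiset of letters. Write $1_a$ for the batch consisting of one letter $a$, and $|w|$ for the batch of letters in a word $w$. Vectors are compared coordinatewise.

Given a batch $\uu$ and states $\qq \in Q$, let each processor read its own share of $\uu$ and nothing else. Let $t_\uu \qq \in Q$ list the resulting states, and let $\NN(\uu,\qq) \in \N^A$ count all the letters sent. By Definition~\ref{d.abelian}, each processor may read its share in any order. In particular, the processor that owns $a$ may begin its share of $1_a+\uu$ with $a$. Abbreviating $t_{1_a}$ to $t_a$, we get
\begin{equation} \label{e.first}
\NN(1_a+\uu,\qq) = \NN(1_a,\qq) + \NN(\uu,t_a\qq).
\end{equation}

A \emph{configuration} is a pair $\xx.\qq$ with $\xx \in \Z^A$ and $\qq \in Q$, where $\xx_a$ is the number of letters $a$ waiting to be read. (Negative values are allowed only to match the generality of \cite{BL16}.) Processing $a$ leads to the configuration
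\[
\pi_a(\xx.\qq) = \bigl(\xx - 1_a + \NN(1_a,\qq)\bigr).\,t_a\qq .
\]
This move is \emph{legal} if $\xx_a \geq 1$. A \emph{run} is a sequence of legal moves, continued for as long as a legal move exists, and it \emph{halts} if it is finite. This includes all schedules in which processors read their messages in order of arrival. The theorem of Bond and Levine says that all runs from a given configuration agree in
\begin{enumerate}
\item[(a)] whether they halt;
\end{enumerate}
and, if they do halt, in
\begin{enumerate}
\item[(b)] the final state of each processor;
\item[(c)] the total number of letters processed;
\item[(d)] the number of letters processed at each vertex;
\item[(e)] the number of times each letter $a \in A$ is processed.
\end{enumerate}

The object we will track is the constraint set of the integer program in \cite[\S4.4]{BL16}.

\begin{definition} \label{d.feasible}
(Feasible Set)
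The \emph{feasible set} of $\xx.\qq$ is
\[
S(\xx.\qq) = \{ \text{batches } \uu \;:\; \xx + \NN(\uu,\qq) \leq \uu \}.
\]
\end{definition}

Thus a feasible batch covers the letters now waiting together with those that reading the batch would create.

\section{Example}
\label{s.example}

Take two vertices with alphabets $\{a\}$ and $\{b\}$. The first has one state, and sends a $b$ for each $a$ it reads. The second counts the letters it reads modulo $2$, and sends an $a$ whenever its state returns to $0$. Start it in state $0$, with one $a$ and one $b$ waiting. A batch of $i$ letters $a$ and $j$ letters $b$ is feasible when $1+\lfloor j/2 \rfloor \leq i$ and $1+i \leq j$. So the feasible set is the wedge
\[ i+1 \leq j \leq 2i-1, \]
whose tip is $(2,3)$. There are two runs, $abbab$ and $babab$. Each ends in state $1$ with nothing waiting, where the feasible set is $i \leq j \leq 2i$. This is the same wedge with its tip moved to the origin: two steps left for the two letters $a$, and three steps down for the three letters $b$.

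\section{Translation principle}
\label{s.translation}

We now show that every abelian network behaves like this example. The idea of deducting a legal move from a stabilizing vector is known. It is the inductive step in the proof of the least action principle for sandpiles given by Corry and Perkinson \cite[Chapter~6]{CP18}, which is the closest predecessor of our argument. It also underlies the pebble argument of Dohrau, G\"artner, Kohler, Matou\v{s}ek and Welzl for rotor walks \cite[Lemma~1]{DGKMW17}. What we add is that, in any abelian network, this deduction is a \emph{bijection} of feasible sets, and that no other lemma is then needed.

\begin{lemma} \label{l.translation}
\moniker{Translation Principle}
If $a$ is a legal move from $\xx.\qq$, then
\[ S(\pi_a(\xx.\qq)) = S(\xx.\qq) - 1_a . \]
\end{lemma}

\begin{proof}
Every member of $S(\xx.\qq)$ is at least $\xx$, and $\xx_a \geq 1$, so every member has the form $1_a+\uu$ for a batch $\uu$. For any batch $\uu$, equation \eqref{e.first} turns the condition $1_a + \uu \in S(\xx.\qq)$ into
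\[
\bigl(\xx - 1_a + \NN(1_a,\qq)\bigr) + \NN(\uu,t_a\qq) \leq \uu ,
\]
which is the condition $\uu \in S(\pi_a(\xx.\qq))$.
\end{proof}

\subsection{Independence of order}

\begin{theorem} \label{t.main}
Let $S = S(\xx.\qq)$. If $S$ is empty, then no run from $\xx.\qq$ halts. Otherwise $S$ has a least element $\mm$, and every run from $\xx.\qq$ halts in states $t_\mm \qq$ after processing exactly the batch $\mm$. In particular, all runs agree in {\em (a)--(e)}.
\end{theorem}

\begin{proof}
Let $w$ be a finite initial segment of a run. By Lemma~\ref{l.translation}, the feasible set after $w$ is $S-|w|$. Feasible vectors are nonnegative, so
\begin{equation} \label{e.bound}
|w| \leq \uu \quad \text{for all } \uu \in S.
\end{equation}
Since $\NN(\zero,\cdot)=\zero$, a configuration has no legal move exactly when its feasible set contains $\zero$. So
\begin{equation} \label{e.stop}
\text{the run ends after $w$ if and only if } |w| \in S.
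\end{equation}
If $S$ is empty, then by \eqref{e.stop} the run never ends. If $S$ has an element $\uu$, then by \eqref{e.bound} the run ends within $\sum_a \uu_a$ moves. At that moment \eqref{e.bound} and \eqref{e.stop} say that $|w|$ is the least element $\mm$ of $S$. Each processor has then read its share of $\mm$, so the final states are $t_\mm \qq$.
\end{proof}

This completes the proof of the main theorem. The vector $\mm$ is called the \emph{odometer} of $\xx.\qq$.

\subsection{Least action}

Bond and Levine also consider words $w'$ whose moves need not be legal. They call $w'$ \emph{complete} for $\xx.\qq$ if processing it leaves every letter count at most $0$. The following is \cite[Lemma~4.3]{BL16}; for sandpiles, see Fey, Levine and Peres \cite{FLP10}.

\begin{corollary} \label{c.least}
\moniker{Least Action Principle}
Let $w$ be a finite sequence of legal moves from $\xx.\qq$. Then $|w| \leq |w'|$ for every word $w'$ complete for $\xx.\qq$.
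\end{corollary}

\begin{proof}
During $w'$ each processor reads its share of $|w'|$, so the final letter counts are $\xx - |w'| + \NN(|w'|,\qq)$. Hence $w'$ is complete if and only if $|w'| \in S(\xx.\qq)$. Now apply \eqref{e.bound}.
\end{proof}

The proof shows that a complete word exists exactly when $S(\xx.\qq)$ is nonempty. The two cases of Theorem~\ref{t.main} are therefore those of the halting dichotomy \cite[Lemma~4.4]{BL16}.

\subsection{Global abelianness}

Suppose the network halts on all finite inputs, from all states. Start it in states $\qq$ with nothing waiting, and supply the letters of a word $\iota$ one at a time, letting it halt after each.

\begin{corollary} \label{c.global}
The final states, and the number of copies of each letter sent along each edge, depend only on $|\iota|$ and $\qq$.
\end{corollary}

\begin{proof}
Supplying a letter early cannot make a move illegal, so the moves performed form a run from $|\iota|.\qq$. By Theorem~\ref{t.main} each processor reads its share of the odometer of $|\iota|.\qq$. By Definition~\ref{d.abelian} this determines its final state and the letter counts it sends.
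\end{proof}

Restricting to designated input and output vertices gives \cite[Lemma~4.7]{BL16}: the network as a whole acts as an abelian processor.

\subsection{Monotone integer programming}

Let $A$ be finite, let $\xx \in \N^A$ and $\qq \in Q$, and put $F(\uu) = \xx + \NN(\uu,\qq)$. Given $\cc \in \R^A$ with positive coordinates, we seek to minimize $\cc^T\uu$ over all $\uu \in \N^A$ with $F(\uu) \leq \uu$. The following is \cite[Theorem~4.9]{BL16}.

\begin{corollary} \label{c.program}
If the runs from $\xx.\qq$ halt, then the odometer is the unique minimizer. If they do not, then the constraint has no solution.
\end{corollary}

\begin{proof}
The solutions of the constraint form the set $S(\xx.\qq)$. By Theorem~\ref{t.main}, its least element is the odometer in the first case, and it is empty in the second.
\end{proof}

\section{Concluding Remarks}
\label{s.remarks}

The earlier proofs are not long, so we close by saying exactly which of their steps have been removed.

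\subsection{Comparison with proofs by monotonicity}

The proof in \cite{BL16}, which follows Diaconis and Fulton \cite{DF91}, first extends the dynamics to arbitrary words and derives a formula for their effect. It then shows that $\NN$ is nondecreasing (Lemma~4.1 there) and that the maps $\pi_a$ commute (Lemma~4.2). Next it gets a contradiction from the first move at which one execution overtakes another (Lemma~4.3), and finally it applies this comparison in both directions (Lemma~4.4). The proof of Theorem~\ref{t.main} has none of these steps. It needs only \eqref{e.first}, which is the abelian axiom applied to one letter at one processor. One inclusion in Lemma~\ref{l.translation} makes the batch of a halted run a lower bound for $S$, and the other makes it a member of $S$.

\subsection{Comparison with proofs by exchange}

One can also reach (a)--(e) by the methods of Newman \cite{New42}, Keller \cite{Kel75}, Bj\"orner, Lov\'asz and Shor \cite{BLS91} or Thorup (see \cite{Bak21}). In this approach one checks that two distinct legal moves remain legal after each other and commute, and then inductively exchanges moves between two runs while preserving legality. This compares only legal words, so Corollaries~\ref{c.least} and~\ref{c.program} call for a further argument. The removal lemma of Chan and Levine \cite[Lemma~4.2]{CL22} yields both exchange and least action for abelian networks, by showing that a word with certain letters deleted is still legal from a new configuration. In the proof of Theorem~\ref{t.main} the run is never altered, so there is no legality to verify.

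\end{document}
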